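\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bD}{\mathbf D}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[A short proof of Oort's conjecture in the split unitary case]
{A short proof of Oort's conjecture for split unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

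\begin{abstract}
We give a short proof of the theorem of Philippe, Schnelle and Viehmann that a generic point of the basic stratum of a split unitary Shimura variety has no automorphisms besides the roots of unity of the imaginary quadratic field. The argument works for every prime and every signature $(m_0,n_0-m_0)$ with $2\le m_0\le n_0-2$ and $n_0\ge5$, and it avoids computing the automorphism group of the $p$-divisible group. We also show that the assertion can fail for signature $(2,2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Oort's conjecture}
Let $p$ be a prime and $k=\overline{\F}_p$. Oort \cite[Problem 4]{EMO} conjectured that a generic principally polarized supersingular abelian variety of dimension $g\ge2$ over $k$ has automorphism group $\{\pm1\}$. Following work of many authors on special cases, Viehmann \cite{Vie26} proved this apart from the exceptions $p=2$, $g\le4$. Karemaker and Yu \cite{KY} gave a second proof for odd $p$. Shimada and Takamatsu \cite{STa,STb} treated smaller strata and found the dimension of the locus with extra automorphisms.

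The analogue for the basic stratum of a split unitary Shimura variety is due to Philippe, Schnelle and Viehmann \cite{PSV}, who refer to \cite[Section 5]{Vie26} for signature $(g,g)$. They pass to the Rapoport--Zink space and put coordinates on one of its components. They then determine the generic automorphism group of the $p$-divisible group by showing that certain minors do not vanish, and finally bound the torsion in congruence subgroups. The purpose of this note is to prove their main theorem without any of these steps.

\subsection{Main results}
Let $\cS$ be the special fiber of a split unitary Shimura variety of signature $(m_0,n_0-m_0)$, attached to a central division algebra over an imaginary quadratic field $L$ (see Section~\ref{sec:shimura}). Let $\cS_{b_0}$ be its basic stratum. For $y\in\cS(k)$, the finite group $\Aut(A_y,i_y,\lambda_y)$ consists of the automorphisms of the abelian variety $A_y$ that respect the endomorphism structure $i_y$ and the polarization $\lambda_y$. It contains the group $\cO_L^1$ of elements of norm $1$ in $\cO_L$, which are the roots of unity of $L$.

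\begin{theorem}\label{thm:main}
Let $p$ be arbitrary, and suppose that $2\le m_0\le n_0-2$ and $n_0\ge5$. Then $\cS_{b_0}$ has a dense open subscheme $Y$ with
\[\Aut(A_y,i_y,\lambda_y)=\cO_L^1\qquad\text{for all }y\in Y(k).\]
\end{theorem}

This contains every case of \cite[Theorem 1.2]{PSV} with $n_0\ge5$, including the signatures $(g,g)$. It adds the case where $p=2$, $n_0\ge6$ is even and $m_0\in\{2,n_0-2\}$, for which a larger group was expected in \cite[Remark 5.8]{PSV}. Read literally, the hypotheses of \cite[Theorem 1.2]{PSV} allow two further cases: signature $(2,2)$ with $p$ odd, and $n_0=3$ with $p=2$. The argument of \cite{PSV} treats neither. Both have to be excluded, since Example~\ref{ex:small} gives a counterexample in each.

The proof takes place at a single point, whose $p$-divisible group $X$ has $a$-number $1$. An automorphism $\gamma$ at this point generates a ring of cyclotomic integers. If that ring is ramified at $p$, then it contains an element whose square is $p$ times a unit. A look at leading terms shows that $X$ has no such endomorphism, whether or not the point is generic. Otherwise $\gamma$ acts diagonally on a standard basis of the Dieudonn\'e module. At a generic point it lifts to all isoclinic deformations, and two of these suffice to force it to be a scalar. We neither use nor recover the description of the whole group $\Aut(X)$ in \cite[Theorem 1.3]{PSV}.

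Several ingredients come from earlier work. As in \cite{Vie26,PSV}, we start from Oort's theorem that the $a=1$ locus is dense, and our last step from $X$ back to the abelian variety is the one in \cite{PSV}. The deformations go back to Norman \cite{Nor}, and Lemma~\ref{lem:deform} is a special case of Oort's description of Newton strata at points with $a=1$ \cite{Oo00}. The lattice in Lemma~\ref{lem:basis} is a variant of the lattice $M_\tau$ of \cite{Vie26,PSV} and of the valuations in \cite{LNV}. In the Siegel case, Shimada and Takamatsu \cite{STb} also treat tame and wild automorphisms separately and use Serre--Tate theory, but conclude by dimension formulas.

\subsection{Overview of the paper}
Section~\ref{sec:shimura} recalls the setting and defines $Y$. Section~\ref{sec:dieudonne} provides the basis of the Dieudonn\'e module and the deformations. In Section~\ref{sec:torsion} we prove Theorem~\ref{thm:main} and then give the counterexamples.

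\section{Split unitary Shimura varieties}\label{sec:shimura}

\subsection{PEL datum and moduli problem}
Our setting is that of \cite[Section 2]{PSV}. The prime $p=\mathfrak p\mathfrak p^*$ splits in $L$, and $\bD$ is a central division algebra of dimension $n_0^2$ over $L$ that is split at $\mathfrak p$ and $\mathfrak p^*$. The algebra $B=\bD^{\mathrm{op}}$ carries a positive involution $\iota$ of the second kind and an $\iota$-stable maximal order $\cO_B$. The $B$-module $\bD$ carries a compatible alternating pairing of signature $(m_0,n_0-m_0)$ and an $\cO_B$-lattice that is self-dual at $p$.

For a sufficiently small level away from $p$, the resulting moduli problem in characteristic $p$ is represented by a smooth quasi-projective $\F_p$-scheme $\cS$. It classifies abelian schemes $A$ of dimension $n_0^2$ with an $\cO_B$-action $i$ satisfying the Kottwitz condition, a compatible prime-to-$p$ polarization $\lambda$, and a level structure. Automorphisms are not required to preserve the level structure.

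The following standard fact is the only place where we use that $\bD$ is a division algebra.

\begin{lemma}\label{lem:domain}
For $(A,i,\lambda)\in\cS(k)$, the ring $\End_{\cO_B}(A)$ has no zero divisors.
\end{lemma}
\begin{proof}
Let $A'$ be the image of a non-zero element of this ring, and let $r=\dim A'$. For $\ell\ne p$, the rational Tate module $V_\ell A'$ is free of rank $r$ over $L\otimes\Q_\ell$, because elements of $L$ have rational trace on it. Let $e_w$ be the index of $B$ at a place $w$ of $L$. The simple $B_w$-module has dimension $n_0e_w$ over $L_w$, so $n_0e_w\mid r$ for all finite $w\nmid p$. At the remaining places $e_w=1$. The index $n_0$ of $B$ is the least common multiple of the $e_w$, by the Albert--Brauer--Hasse--Noether theorem. Hence $n_0^2\mid r$ and $A'=A$. Thus every non-zero element is an isogeny.
\end{proof}

\subsection{The basic stratum}\label{subsec:basic}
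The $p$-divisible group $A[p^\infty]$ is the product of $A[\mathfrak p^\infty]$ and $A[\mathfrak p^{*\infty}]$, and $\lambda$ identifies the second factor with the dual of the first. The first factor has an action of $\Mat_{n_0}(\Z_p)$, so it equals $X^{n_0}$ for a $p$-divisible group $X$ of height $n_0$. The dimension and codimension of $X$ are $m_0$ and $n_0-m_0$ in some order.

Therefore automorphisms and deformations of $(A[p^\infty],i,\lambda)$ are the same as those of $X$. By the Serre--Tate theorem \cite[Theorem 1.2.1]{Katz}, every deformation of $X_y$ over $k[[t]]$ comes from a point of $\cS(k[[t]])$ lifting $y$. The basic stratum $\cS_{b_0}$ is the reduced closed subscheme over which $X$ is isoclinic.

Recall that $a(X)=\dim\Hom(\alpha_p,X)$. We use the following result, compare also \cite[Lemma 4.7]{Vie08}.

\begin{theorem}[{\cite[Proposition 2.8]{Oo01}}]\label{thm:oort}
Every $p$-divisible group over $k$ has a deformation over a complete local domain such that the Newton polygon is constant and the generic fiber has $a$-number at most $1$.
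\end{theorem}

We call a deformation over $k[[t]]$ \emph{isoclinic} if both of its fibers are isoclinic.

\begin{lemma}\label{lem:Y}
There is a dense open subscheme $Y\subset\cS_{b_0}$ such that for all $y\in Y(k)$:
\begin{enumerate}
\item $a(X_y)=1$;
\item the automorphism of $X_y$ induced by any $\gamma\in\Aut(A_y,i_y,\lambda_y)$ lifts to every isoclinic deformation of $X_y$ over $k[[t]]$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\cS_{b_0}$ the slope lies strictly between $0$ and $1$, so $a\ge1$. Hence (1) is an open condition. It holds on a dense set by Theorem~\ref{thm:oort} and the Serre--Tate theorem.

The automorphism scheme of $(A,i,\lambda)$ is finite and unramified over $\cS_{b_0}$, as for any polarized abelian scheme (compare \cite[Theorem 1.4.1.11]{Lan}). Since $\cS_{b_0}$ is reduced, it is flat, and thus \'etale, over a dense open subscheme. Let $Y$ be the intersection of these two open sets. An isoclinic deformation of $X_y$ comes from a point of $Y(k[[t]])$, and $\gamma$ lifts to this point by Hensel's lemma.
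\end{proof}

\section{Dieudonn\'e modules with \texorpdfstring{$a=1$}{a=1}}\label{sec:dieudonne}

In this section, $X$ is an isoclinic $p$-divisible group over $k$ with $a(X)=1$, of dimension $d$, codimension $c$ and height $h=c+d$. Let $W=W(k)$, with Frobenius $\sigma$, and let $M$ be the covariant Dieudonn\'e module of $X$. Thus $M/VM$, $M/FM$ and $M/(FM+VM)$ have dimensions $d$, $c$ and $1$. The slope of $F$ is $c/h$, and both $F$ and $V$ are topologically nilpotent.

\subsection{An explicit basis}
Let $\cO=W[\varpi]$ with $\varpi^h=p$ and $\sigma(\varpi)=\varpi$. On $M\otimes_W\cO[1/p]$ we consider $\Phi=\varpi^{-c}F$, so that $F=\varpi^c\Phi$ and $V=\varpi^d\Phi^{-1}$. Choose any $v\in M\setminus(FM+VM)$ and put
\[v_l=\Phi^lv\quad(l\in\Z),\qquad \Lambda=\sum_{l\in\Z}\cO v_l .\]
We write $\bar v_l$ for the class of $v_l$ in $\Lambda/\varpi\Lambda$.

\begin{lemma}\label{lem:basis}
\leavevmode
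\begin{enumerate}
\item The following vectors form a $W$-basis of $M$:
\begin{equation}\label{eq:basis}
F^iv=\varpi^{ic}v_i\quad(0\le i<d),\qquad V^jv=\varpi^{jd}v_{-j}\quad(1\le j\le c).
\end{equation}
\item Any $h$ consecutive vectors $v_l$ form an $\cO$-basis of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $M/VM$ the operator $F$ is nilpotent, and $v$ spans its cokernel. So $v,\dots,F^{d-1}v$ is a basis of $M/VM$. Likewise $v,\dots,V^{c-1}v$ is a basis of $M/FM$, and $V$ maps this space bijectively onto $VM/pM$. Now apply Nakayama's lemma.

(2) As $X$ is isoclinic, $M[1/p]$ has a basis fixed by $p^{-c}F^h=\Phi^h$. So the $v_l$ form a bounded set. Since $M\subset\Lambda$ by (1), the module $\Lambda$ is free of rank $h$. Moreover $\Phi\Lambda=\Lambda$. Let $r$ be minimal such that $\bar v_r$ lies in the span of $\bar v_0,\dots,\bar v_{r-1}$. This span is stable under $\Phi$, hence under $\Phi^{-1}$ for dimension reasons. It therefore contains all $\bar v_l$, and $r=h$. We conclude by Nakayama's lemma and by applying powers of $\Phi$.
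\end{proof}

\subsection{Isoclinic deformations}
We need two facts from the theory of displays. First, nilpotent displays over $k[[t]]$ are equivalent to formal $p$-divisible groups, compatibly with base change \cite[Theorem 103]{Zink}. Second, deformations of $X$ over $k[t]/(t^2)$ are classified by $\Hom_k(VM/pM,M/VM)$, functorially for isomorphisms. If one composes the operators $F$ and $V^{-1}$ of the constant display on the left with $1+[t]u$, where $u\in\End_W(M)$, then the class of the resulting deformation is, up to sign, the map $\bar u\colon VM/pM\to M/VM$ induced by $u$ \cite[Section 2.2]{Zink}.

Call a pair $(i,j)$ \emph{admissible} if
\[0\le i<d,\qquad 1\le j\le c,\qquad ic\ge jd .\]
Let $u_{ij}\in\End_W(M)$ send $V^jv$ to $F^iv$ and the other vectors in \eqref{eq:basis} to $0$. Then $u_{ij}^2=0$ and $\bar u_{ij}\ne0$.

\begin{lemma}\label{lem:deform}
For each admissible pair $(i,j)$ there is an isoclinic deformation $X_{ij}$ of $X$ over $k[[t]]$ whose class modulo $t^2$ is $\pm\bar u_{ij}$. In particular, an automorphism of $X$ that lifts to $X_{ij}$ commutes with $\bar u_{ij}$.
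\end{lemma}
\begin{proof}
Base change the display $(M,VM,F,V^{-1})$ to $k[[t]]$, and compose $F$ and $V^{-1}$ on the left with $1+[t]u_{ij}$. Over an algebraic closure $\Omega$ of $k((t))$, this gives the module $W(\Omega)\otimes_WM$ with Frobenius
\[F_t=\varpi^c(1+[t]u_{ij})\Phi .\]
In the basis $v_{-c},\dots,v_{d-1}$ of $\Lambda$, the map $u_{ij}$ sends $v_{-j}$ to $\varpi^{ic-jd}v_i$ and kills the other vectors. So it preserves $\Lambda$, and $\varpi^{-c}F_t$ maps $W(\Omega)\otimes_W\Lambda$ onto itself. Hence all slopes of $F_t$ equal $c/h$. In particular, the nilpotence condition for displays holds over $\Omega$, and so over its subring $k[[t]]$. Let $X_{ij}$ be the associated $p$-divisible group.
\end{proof}

\section{Automorphisms of finite order}\label{sec:torsion}

We keep the notation of Section~\ref{sec:dieudonne}. In the next two propositions we assume that
\[c\ge2,\qquad d\ge2,\qquad h\ge5 .\]

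\begin{proposition}\label{prop:wild}
There is no $\theta\in\End(X)$ with $\theta^2\in p\Aut(X)$.
\end{proposition}
\begin{proof}
Suppose that $\theta^2=p\varepsilon$ with $\varepsilon\in\Aut(X)$. On the line $M/(FM+VM)$, the map $\theta$ is zero and $\varepsilon$ is not. As $FM+VM\subset\varpi\Lambda$, we have $\theta v\in\varpi\Lambda$, and $\varepsilon v$ reduces to a non-zero multiple of $\bar v_0$.

Let $s\ge1$ be maximal with $\theta v\in\varpi^s\Lambda$, and put $\eta=\varpi^{-s}\theta$. This map commutes with $\Phi$, so it preserves $\Lambda$. From $\eta^2v=\varpi^{h-2s}\varepsilon v$ we get
\begin{equation}\label{eq:square}
2s\le h\qquad\text{and}\qquad\eta^2\bar v_0\in k\bar v_0 .
\end{equation}
Expand $\theta v$ in the basis \eqref{eq:basis}. As $s<h$, coefficients divisible by $p$ do not contribute to $\eta\bar v_0$. So the non-zero vector $\eta\bar v_0$ involves only $\bar v_i$ with $ic=s$ and $\bar v_{-j}$ with $jd=s$.

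If $\eta\bar v_0=\alpha\bar v_i$, then $\eta^2\bar v_0=\alpha\sigma^i(\alpha)\bar v_{2i}$ with $0<2i\le h/c<h$. By Lemma~\ref{lem:basis}(2), this contradicts \eqref{eq:square}. The case $\eta\bar v_0=\beta\bar v_{-j}$ is excluded in the same way, using $d\ge2$.

Thus $\eta\bar v_0=\alpha\bar v_i+\beta\bar v_{-j}$ with $\alpha\beta\ne0$. Now $ic+jd=2s\le c+d$ forces $i=j=1$, and
\[\eta^2\bar v_0\equiv\alpha\sigma(\alpha)\,\bar v_2+\beta\sigma^{-1}(\beta)\,\bar v_{-2}\pmod{k\bar v_0}.\]
Since $h\ge5$, the vectors $\bar v_{-2},\bar v_0,\bar v_2$ are linearly independent. This again contradicts \eqref{eq:square}.
\end{proof}

\begin{proposition}\label{prop:tame}
Let $\gamma\in\Aut(X)$ have finite order prime to $p$. If $\gamma$ lifts to every isoclinic deformation of $X$ over $k[[t]]$, then $\gamma\in\Z_p^\times$.
\end{proposition}
\begin{proof}
The module $M$ is the direct sum of the eigenspaces of $\gamma$. So we can choose $v$ with $\gamma v=\zeta v$, where $\zeta\in W$ is a root of unity of order prime to $p$. Then $\gamma v_l=\sigma^l(\zeta)v_l$ for all $l$. Let $f$ be the length of the $\sigma$-orbit of $\zeta$, which is also that of its image in $k$. We have to show that $f=1$.

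Computing $\det\gamma$ in the bases $v_0,\dots,v_{h-1}$ and $v_1,\dots,v_h$ gives $\sigma^h(\zeta)=\zeta$, so $f\mid h$. Conjugation by $\gamma$ multiplies $u_{ij}$ by $\sigma^i(\zeta)/\sigma^{-j}(\zeta)$. Hence Lemma~\ref{lem:deform} gives
\[f\mid i+j\qquad\text{for every admissible pair }(i,j).\]
The pair $(d-1,1)$ is admissible because $c,d\ge2$. So $f\mid d$, which settles the case $h=5$.

Let $h\ge6$. If $d\le c$, then $(d-1)(c-2)\ge2$, which says that $(d-1,2)$ is admissible. If $c\le d$, then $(d-2)(c-1)\ge2$, which says that $(d-2,1)$ is admissible. So $f$ also divides $d+1$ or $d-1$, and $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y$ as in Lemma~\ref{lem:Y}. Let $y\in Y(k)$, and let $\gamma\in\Aut(A_y,i_y,\lambda_y)$ have order $r$. Both propositions apply to $X_y$. By Lemma~\ref{lem:domain}, the ring $\Z[\gamma]$ is isomorphic to $\Z[\zeta_r]$, and it acts on $X_y$.

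If $p$ is odd and $p\mid r$, put $\theta=(1-\zeta_p)^{(p-1)/2}$. If $p=2$ and $4\mid r$, put $\theta=1-\zeta_4$. In both cases $\theta^2\in p\,\Z[\zeta_r]^\times$, which Proposition~\ref{prop:wild} forbids. After replacing $\gamma$ by $-\gamma$ if $p=2$ and $r\equiv2\pmod4$, we may thus assume that $p\nmid r$.

By Lemma~\ref{lem:Y} and Proposition~\ref{prop:tame}, $\gamma$ acts on $X_y$ by some $\zeta\in\Z_p^\times$. So it acts on $A_y[p^\infty]$ by $(\zeta,\zeta^{-1})\in\Z_p\times\Z_p=\cO_L\otimes\Z_p$. The map $\End(A_y)\otimes\Z_p\to\End(A_y[p^\infty])$ is injective. Hence, inside $\End(A_y)\otimes\Q_p$,
\[\gamma\in(\End(A_y)\otimes\Q)\cap(L\otimes\Q_p)=L .\]
Thus $\gamma$ is a root of unity of $L$, that is, $\gamma\in\cO_L^1$.
\end{proof}

The remaining example is not needed for the theorem. It shows that the two cases with $n_0<5$ mentioned in the introduction cannot be included.

\begin{example}\label{ex:small}
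Let $(r,L,\beta,p)$ be one of
\[\bigl(16,\ \Q(\sqrt{-1}),\ 2+\sqrt{-1},\ 13\bigr),\qquad\bigl(7,\ \Q(\sqrt{-7}),\ 2+\sqrt{-7},\ 2\bigr).\]
Then $K=\Q(\zeta_r)$ is cyclic over $L$ of degree $n_0=4$, respectively $3$. Let $\tau$ generate its Galois group. The primes $p$ and $q=\beta\bar\beta$ split in $L$, and their factors are inert in $K$.

\emph{The datum.} Consider the cyclic algebra
\[\bD=\bigoplus_{l=0}^{n_0-1}Kz^l,\qquad zx=\tau(x)z\quad(x\in K),\qquad z^{n_0}=\beta/\bar\beta .\]
It has index $n_0$ at the places above $q$, so it is a division algebra, and it is split at all other places. Complex conjugation on $K$ and $z\mapsto z^{-1}$ define a positive involution $\iota$.

We specify an $\iota$-stable maximal order $\cO_{\bD}$ locally. Away from $qr$ take $\bigoplus\cO_Kz^l$, and at $q$ take the unique maximal order. At the prime dividing $r$, the involution is adjoint to a hermitian form. This form is diagonal with unit entries in some basis, because $L$ is ramified there. Take the matrix order for that basis.

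Put $\xi=\zeta_r-\zeta_r^{-1}$. Let $B$ act on $\bD$ by right multiplication, and use the pairing $(x,x')=\Tr(\xi x\,\iota(x'))$, where $\Tr$ is the reduced trace to $\Q$. Give $\bD\otimes\R$ the complex structure defined by left multiplication with $\xi/|\xi|\in K\otimes\R$. The signs of the imaginary parts of the conjugates of $\xi$ over $L$ show that the signature is $(2,2)$, respectively $(2,1)$ up to order. As lattice $\mathbf\Lambda$ take $\cO_K\cO_{\bD}$, scaled by a power of $qr$ to make the pairing integral. It is self-dual at $p$.

\emph{A basic point.} The abelian variety $(\bD\otimes\R)/\mathbf\Lambda$ defines a CM point, and left multiplication by $\zeta_r$ respects its $\cO_B$-action and its polarization. It has potentially good reduction, which gives a point $y\in\cS(k)$ with $\zeta_r\in\Aut(A_y,i_y,\lambda_y)$. The ring $W(\F_{p^{n_0}})$ acts on $X_y$, which has height $n_0$. So $X_y$ is isoclinic.

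By \cite[Theorem B]{Vie08} and uniformization \cite[Theorem 6.30]{RZ}, the dimension of $\cS_{b_0}$ is $1$ for signature $(2,2)$ and $0$ for $n_0=3$. So for $n_0=3$, the point $y$ is an isolated point of $\cS_{b_0}$ with an automorphism of order $7$, while $\cO_L^1=\{\pm1\}$.

\emph{Signature $(2,2)$.} Let $M=\bigoplus_{l\in\Z/4}M_l$ be the decomposition into eigenlines of $\zeta_{16}$, with $FM_l\subset M_{l+1}$. Since $\tau^2(\xi)=-\xi$, exactly one of $M_l$ and $M_{l+2}$ contributes to $\Lie X_y=M/VM$. We may thus assume that $M_0$ and $M_1$ contribute. Then $FM_0=M_1$, $VM_0=M_3$ and $VM_3=M_2$. So $a(X_y)=1$, and we can take $v\in M_0$.

As $p^2\equiv1\pmod8$, the automorphism $\zeta_8=\zeta_{16}^2$ has the same eigenvalue on $Fv$ and $Vv$. It therefore commutes with $u_{11}$, and so acts on the display of $X_{11}$. The pair $(1,1)$ is admissible, so $\zeta_8$ extends along a non-constant point of $\cS_{b_0}(k[[t]])$. This point dominates a component of the curve $\cS_{b_0}$. The order of the fibers of a finite unramified group scheme is upper semicontinuous. Hence every point of that component has at least $8$ automorphisms, while $\cO_L^1$ has order $4$.
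\end{example}

\end{document}
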